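\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Asymptotic Roughening Exponents of Forced Imbibition in Hele--Shaw Cells\\
with Quenched Disorder of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the large-scale roughness of an oil--air front driven at constant flow rate through a Hele--Shaw cell with a random gap. We treat the full nonlinear free-boundary problem at any gap contrast, and allow pinning, avalanches and overhangs. Capillarity enters through a single length $\ell$, the spread of the pressure along the front divided by the mean pressure gradient. We prove that the front follows an explicit profile $U$, with a time-averaged mean absolute error of order $1+\ell+|U|^{2/3}$ up to logarithms. At bounded $\ell$ this fixes the exponents. For random islands the width is at most polylogarithmic, so that $\alpha=\beta=0$. For random tracks the front is asymptotically Gaussian, with $\alpha=\beta=1/2$ and $z=1$, and we obtain the scaling function and its amplitudes exactly. The value $\beta\simeq0.5$, measured for both kinds of disorder, can therefore persist only for tracks.
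\end{abstract}

\maketitle

\section{Introduction}

A viscous liquid pushed into a disordered medium develops a rough front. The disorder acts in three ways: it modulates the capillary pressure, the permeability, and the volume to be filled. The viscous pressure field opposes the resulting deformations and couples distant parts of the front.

Soriano, Ort\'{\i}n and Hern\'andez-Machado \cite{SOH} studied this competition in a Hele--Shaw cell patterned with random copper squares (SQ, SQ-n) or with random tracks parallel to the flow (T). They found a growth exponent $\beta\simeq0.5$ for all the patterns. The roughness exponent at long scales varied between about $0$ and $0.6$ with the velocity and the pattern. The range of scales in such an experiment is limited, and it is left open which of these values are asymptotic.

In this paper we answer that question for the Hele--Shaw equations, without expanding in the disorder or in the slope of the front. The main step is an exact equation whose nonlinear terms are bounded by the excess viscous dissipation, whatever the shape of the front. An energy balance then bounds the dissipation.

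Section~\ref{Sec:Scaling} reviews earlier work. Section~\ref{Sec:Model} sets out the model, and Section~\ref{Sec:Char} characterizes the disorder and the capillary forces. Section~\ref{Sec:Analysis} proves the general estimate, which Section~\ref{Sec:Results} applies to squares and tracks. Sections~\ref{Sec:Discussion} and \ref{Sec:Conclusions} contain the discussion and the conclusions.

\section{Scaling of imbibition fronts}\label{Sec:Scaling}

In the Family--Vicsek picture \cite{FV}, the width of a front of lateral size $L$ grows as $t^\beta$ and saturates at $L^\alpha$ after a time $L^z$, with $z=\alpha/\beta$. We measure the width by the mean absolute deviation of the height, and define exponents up to logarithmic factors. For tracks we also obtain the power spectrum and the {\it rms} width of the long-wavelength modes.

The theory of imbibition fronts has been built on approximate interface equations and on simulations \cite{Dube,ADR}. Hern\'andez-Machado {\it et al.} \cite{HM} obtained $\alpha=\beta=1/2$ at long scales by a scaling analysis of a model with random mobility. The work closest to ours is that of Paun\'e and Casademunt \cite{PC}, who derived an interface equation containing the three effects of the gap, to first order in the noise. They argued by power counting that the nonlinearities are irrelevant at long scales, and predicted $\alpha=\beta=0$ there for short-range disorder. For tracks, the linear part of their equation gives $\alpha=\beta=1/2$ at the longest scales. Stratified porous media have also been treated at first order \cite{Artus}. A recent spectral method \cite{Chubynsky} assumes a nearly flat front and keeps the gap variations only in the capillary pressure.

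It is not obvious that these predictions survive at finite contrast, where the front is steep and locally pinned. Experiments on tracks \cite{Anom} and phase-field simulations at high contrast \cite{Pradas} show anomalous scaling with other exponents. The rigorous results that we know of omit capillarity. They include homogenization of Hele--Shaw flow \cite{KM}, convergence rates for the related obstacle problem \cite{Obstacle}, and logarithmic fluctuations of a lattice analogue, internal diffusion-limited aggregation \cite{IDLA}.

The values of the exponents found below were thus anticipated. What is new is their proof for the nonlinear problem with all three effects of the disorder, the error bound, and the amplitudes at finite contrast.

\section{Model}\label{Sec:Model}

The cell is the strip $0<x<L$, with a gap $b(x,y)$ that lies between two positive constants. The oil occupies a region $\Omega(t)$ with indicator function $\chi$, and $\Omega(0)=\{y<0\}$. The front $\Gamma(t)$ stays bounded over finite times. Darcy's law and volume conservation read
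\begin{equation}\label{HS}
\mathbf j=-k\nabla p,\quad \nabla\cdot\mathbf j=0\quad\text{in }\Omega,
\qquad mV_n=\mathbf j\cdot\mathbf n\quad\text{on }\Gamma,
\end{equation}
where $m\propto b$, $k\propto b^3$, and $V_n$ is the normal velocity. The side walls are impermeable. Far behind the front, the flow tends exponentially to the steady flow through the filled cell.

We choose units in which the size of a disorder cell, the mean velocity $v$, the mean pressure gradient $G$ and the mean of $m$ equal one. The flow rate is then $L$. We let $k$ be a symmetric tensor, because we shall change the lateral coordinate. Its eigenvalues and $m$ lie between fixed positive bounds. We write
\[
k[f,g]=\nabla f\cdot k\nabla g,\qquad k[f]=k[f,f].
\]

We do not prescribe the pressure on $\Gamma$. By a {\it flow} we mean any solution of (\ref{HS}) whose front is piecewise smooth in space and time, and whose pressure is continuous up to the front with locally finite dissipation. The front may recede, overhang and change its topology. Its height is
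\[
h(x,t)=t+\int(\chi-\one_{y<t})\,dy,
\]
which is the usual height when the front is single-valued.

Brackets $\langle\cdot\rangle$ denote the average over $x$. An overbar denotes the average over $0<t<\TT$, where $\TT\ge1$. Integrals without a stated domain or variable extend over the strip.

\section{Characterization of the flow}\label{Sec:Char}

\subsection{Disorder properties}

The gap is statistically invariant under lattice translations and has a finite range of dependence. The symbol $\EE$ denotes the average over the disorder and over one lattice cell, and $L$ is an integer. We consider two classes, with no restriction on the contrast.

{\it SQ.} The gap is uniformly Lipschitz, and its law has the symmetries of the square lattice. This covers the patterns SQ and SQ-n of Ref.~\cite{SOH}, with rounded edges. The pattern fills a plate $[0,L]\times[0,H]$, with $H$ an integer and $H/L$ fixed. We continue it in $y$ by mirror reflection, which provides an inlet and an unlimited run.

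{\it T.} The gap depends on $x$ only.

\subsection{Permeability}

We describe the filled cell by two solutions $X$ and $Y$ of $\nabla\cdot k\nabla(\cdot)=0$. The function $Y$ has no flux through the walls and total flux $L$, so that $-Y$ is the steady pressure. The function $X$ equals $x$ on the walls. For $\Lambda\ge2$, we call the medium {\it $\Lambda$-regular} if two conditions hold. First,
\begin{equation}\label{M1}
|X-x|,\ |Y-y|,\ |\nabla X|,\ |\nabla Y|\le\Lambda .
\end{equation}
Second, each of the functions $\zeta=m-1$, $k[X]-1$, $k[Y]-1$, $k[X,Y]$ averages to zero, in the sense that
\begin{equation}\label{M2}
\Big|\int\zeta g\Big|\le\Lambda\Big(\sqrt r\int|\nabla g|+\frac1{\sqrt r}\int|g|\Big)
\end{equation}
for all $r\ge1$ and all integrable $g$ of bounded variation. Section~\ref{Sec:Results} verifies both conditions for SQ and T, with $\Lambda$ a power of $\ln L$.

From now on $C$ denotes constants independent of $L$, $\TT$ and the flow. We write $f\lesssim g$ for $f\le C[\Lambda\ln(2+L+\TT)]^{C}g$.

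\subsection{Capillary pressure}

Let $p_+(t)$ be the largest pressure on the front. We call the part of the oil where $p\le p_+$ the {\it fringe}. By Green's formula, the dissipation in the fringe is
\begin{equation}\label{ell}
K(t)=\int_\Gamma(p_+-p)\,mV_n\,ds,\qquad\text{and we define}\qquad \ell=\overline K/L .
\end{equation}
The length $\ell$ is the only information on capillarity that we use.

To bound it we return briefly to physical units. The Young--Laplace law gives $p=\sigma(\kappa_\parallel-2/b)$ on $\Gamma$, with $\kappa_\parallel$ the in-plane curvature. Suppose that $|\kappa_\parallel|\le\kappa_m$. The Hele--Shaw description itself requires such a bound, and the largest value measured in Ref.~\cite{SOH} is $1.15$~mm$^{-1}$. If the front does not recede, (\ref{ell}) gives
\begin{equation}\label{ellbound}
\ell\le\frac{\sigma(\Psi+2\kappa_m)}{G},\qquad \Psi=\frac2{b_{\min}}-\frac2{b_{\max}} .
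\end{equation}
Any other law with a bounded pressure jump, including contact-angle hysteresis, gives a similar bound.

A front that recedes at times also obeys (\ref{ellbound}), up to a term $O(1/\TT)$, under two conditions. It must lie ahead of its starting line at time $\TT$, and the work done on it must be at least the gain in surface free energy. Indeed, if $\mathcal V$ is the injected volume, that gain is at least $-2\sigma\mathcal V/b_{\min}-\sigma b_{\max}L$, while $p_+\le\sigma(\kappa_m-2/b_{\max})$.

In terms of the modified capillary number of Ref.~\cite{SOH}, $\sigma\Psi/G\simeq L/{\rm Ca}'$. This length is proportional to $1/v$ and does not depend on $L$.

\section{Analysis of the nonlinear equations}\label{Sec:Analysis}

Let $P_s$ be the operator that multiplies $\cos q_nx$ by $e^{-q_ns}$, where $q_n=n\pi/L$. It convolves the even $2L$-periodic extension of a function with $s/[\pi(x^2+s^2)]$. If $|f|\le1$, then $\phi(x,s)=P_sf(x)$ is harmonic and
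\begin{equation}\label{Poisson}
|\nabla^i\phi|\le Cs^{-i},\qquad 0\le i\le3 .
\end{equation}

The steady flow would keep a front exactly on the line $Y=t$ if the volume density were $k[Y]$. The mismatch is $\xi=k[Y]-m$. We define the profile $U(x,t)$ by requiring, for all bounded $f$,
\begin{equation}\label{U}
\int_0^LUf\,dx=\int_{0<Y<t}\xi\,\phi(X,t-Y).
\end{equation}
Thus $U$ is the accumulated mismatch, carried to the front by the Poisson kernel. It depends on the medium only.

\begin{theorem}\label{Th1}
In a $\Lambda$-regular medium, every flow satisfies, for all $\TT\ge1$,
\begin{equation}\label{main}
\overline{\langle|h-t-U|\rangle}\lesssim1+\ell+\Big(\overline{\langle|U|\rangle}\Big)^{2/3}.
\end{equation}
The time-averaged area of overhanging oil, per unit width, obeys the same bound.
\end{theorem}

The rest of this section is the proof.

\subsection{Decomposition of the pressure}

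Let $u=\max(p-p_+,0)$ in the oil and $u=0$ in the air. This function is continuous and vanishes on $\Gamma$. The oil flux is $-k\nabla u+\mathbf F$, where $\mathbf F$ is the flux in the fringe. For a parameter $r\ge(C\Lambda)^2$, with $C$ large, we set
\[
u_0=(t-Y)_+,\qquad \psi=u+Y-t,\qquad \Theta=1-(1-u/\sqrt r)_+^2 .
\]
Here $u_0$ is the pressure of the reference front, $\psi$ is the pressure disturbance, and $\Theta$ is a smoothed indicator of the oil. We shall follow four nonnegative quantities:
\[
M=\int|\chi-\one_{y<t}|,\qquad D=\int_{u>0}k[\psi],\qquad
A=\int m(\chi-\Theta),\qquad \Pi=\int|\nabla\Theta| .
\]
They are the misplaced area, the excess dissipation, the volume of oil at low pressure, and a smoothed length of the front. We put $W=\overline M/L$ and $D_\Theta=\int\Theta k[\psi]$.

If $\Phi$ tends to a constant $\Phi_\infty$ far behind the front, Green's formula gives
\begin{equation}\label{Green}
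\int_\Gamma mV_n\Phi\,ds=-\int k[u,\Phi]+\int\mathbf F\cdot\nabla\Phi+L\Phi_\infty .
\end{equation}
Take $\Phi=\Phi(u)$ with $\Phi(0)=0$. Equation (\ref{Green}) and the equation for $Y$ give
\[
\int\Phi'(u)k[u]=L\Phi(\infty)=-\int\Phi'(u)k[u,Y].
\]
In particular $\int_{u<\sqrt r}k[u]=L\sqrt r$. Since $|\nabla\Theta|=2[(1-\Theta)/r]^{1/2}|\nabla u|$, and since the fringe has area at most $CA$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{PiF}
\Pi\le C(LA/\sqrt r)^{1/2},\qquad \int|\mathbf F|\le C(KA)^{1/2}.
\end{equation}
Choosing $\Phi'=1-\Theta$ and using $k[Y]=k[\psi]-2k[u,Y]-k[u]$, we also obtain
\begin{equation}\label{layer}
\int_{u>0}(1-\Theta)k[Y]=D-D_\Theta+\tfrac13L\sqrt r .
\end{equation}
Hence $D\le D_\Theta+C\Lambda^2A$.

The following density will appear twice:
\begin{align}
\eta&=k[Y](\one_{u>0}-\one_{Y<t})-m(\chi-\one_{Y<t})\nonumber\\
&=\xi(\Theta-\one_{y<t})+\xi(\one_{y<t}-\one_{Y<t})+k[Y](\one_{u>0}-\Theta)-m(\chi-\Theta).\label{eta}
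\end{align}
In the last line, the second term has $L^1$ norm $\lesssim L$, and the third and fourth have $L^1$ norm $\lesssim A$.

\subsection{Energy balance}

Consider the potential energy $E=\int m(\chi-\one_{Y<t})(Y-t)$. It is nonnegative, and $E(0)\lesssim L$. On the front $Y-t=\psi$, so (\ref{Green}) gives
\[
\dot E=-D+\int_{u>0}k[Y,\psi]+L\psi_\infty+\int\mathbf F\cdot\nabla Y-\int m(\chi-\one_{Y<t}).
\]
The equation for $Y$ gives $\int k[Y,u-u_0]=-L\psi_\infty$, that is,
\[
\int_{u>0}k[Y,\psi]+L\psi_\infty=\int k[Y](\one_{u>0}-\one_{Y<t}).
\]
Therefore $\dot E=-D+\int\mathbf F\cdot\nabla Y+\int\eta$. Inserting (\ref{eta}) and (\ref{layer}),
\begin{equation}\label{energy}
\dot E+D_\Theta+A=\tfrac13L\sqrt r+\int\mathbf F\cdot\nabla Y+\int\xi(\Theta-\one_{Y<t}).
\end{equation}
The term $A$ appears with a favourable sign at any contrast.

By (\ref{PiF}), the first integral is at most $A/4+C\Lambda^2K$. By (\ref{M2}),
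\[
\Big|\int\xi(\Theta-\one_{y<t})\Big|\le2\Lambda\Big[\sqrt r\,(\Pi+L)+\frac{M+CA}{\sqrt r}\Big]
\le\frac A2+C\Lambda^2L\sqrt r+\frac{2\Lambda M}{\sqrt r}.
\]
We absorb the terms in $A$ into the left side of (\ref{energy}) and average over time. The result is $\overline D+\overline A\lesssim L(\ell+\sqrt r+W/\sqrt r)$. For the given flow and the given $\TT$ we now fix
\[
r=(C\Lambda)^2+\ell^2+W .
\]
With (\ref{PiF}), this choice gives
\begin{equation}\label{apriori}
\overline K+\overline D+\overline A+\overline M/\sqrt r\lesssim L\sqrt r,\qquad \overline\Pi\lesssim L .
\end{equation}

\subsection{Overhangs}

On the vertical line through $x$, let $y_0(x)$ be the lowest zero of $u$. Put $D_x=\int_{u>0}\psi_y^2\,dy$, so that $\int D_x\,dx\le CD$. Everything below $y_0$ is oil. Let $O$ be the area of the oil above $y_0$, which includes all overhangs.

The oil with $u\le3\Lambda$ has area at most $CA$. Consider an interval $(y_1,y_2)$ of $\{u>0\}$ above $y_0$, on which $u$ exceeds $3\Lambda$ somewhere. By (\ref{M1}), $\psi$ rises by at least $\Lambda$ between $y_1$ and the maximum of $u$. It also rises by at least $y_2-y_1-2\Lambda$ between $y_1$ and $y_2$. Hence $y_2-y_1\le3\int_{y_1}^{y_2}|\psi_y|\,dy$, and by Cauchy--Schwarz $y_2-y_1\le9\int_{y_1}^{y_2}\psi_y^2\,dy$. Summing over the intervals and integrating over $x$ gives the first inequality in
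\begin{equation}\label{overhang}
O\le C(A+D),\qquad \int|y_0-t|\,dx\le M+O,\qquad M\le\int|h-t|\,dx+2O .
\end{equation}
The other two follow from $\int|\chi-\one_{y<y_0}|=\int(h-y_0)\,dx=O$.

We next compare $u$ with $u_0$. Let $N=L+M+A+D$ and $a(x)=|y_0-t|+\Lambda+D_x$, so that $\int a\,dx\lesssim N$. At depth $d=y_0-y>0$ we have
\[
|u-d|\le2\Lambda+\sqrt{D_xd},\qquad |u_0-d|\le a .
\]
For $d\ge16a$, both $u$ and $u_0$ exceed $d/2$, and $|u-u_0|\le3a+\sqrt{D_xd}$. The rest of the set $\{u>0\}\cup\{u_0>0\}$ has area $\lesssim N$. Integrating separately over these two regions, we find for every $\tau\ge1$
\begin{equation}\label{compare}
\int\Big|\frac1{\tau+u}-\frac1{\tau+u_0}\Big|\lesssim\frac N\tau+\sqrt{\frac{LD}\tau},
\qquad
\int_{u>0}\frac1{(\tau+u)^4}\lesssim\frac N{\tau^4}+\frac L{\tau^3}.
\end{equation}

\subsection{An exact equation for the front}

Testing Hele--Shaw growth against harmonic functions goes back to Richardson \cite{Richardson}, and is central to the analysis of the lattice model by Jerison, Levine and Sheffield \cite{IDLA}. Such functions grow exponentially ahead of the mean front. We avoid this by using the pressure in place of the depth, as in a hodograph transformation. The resulting identity is akin to the subharmonicity of Baernstein's star function \cite{Baernstein}.

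Fix $t_1\in(0,\TT)$, a resolution $\rho\ge1$, and a function $f$ with $|f|\le1$. Put
\[
\tau=\rho+t_1-t,\qquad I(t)=\int m(\chi-\one_{Y<t})\,\phi(X,\tau).
\]
We apply (\ref{Green}) to $\Phi=\phi(X,\tau+u)$, which equals $\phi(X,\tau)$ on $\Gamma$ and in the fringe. We apply the same formula to the reference front $Y=t$, with $k[Y]$ in place of $m$ and with $\Phi_0=\phi(X,\tau+u_0)$. Subtracting and integrating in time,
\begin{align}
I(t_1)-I(0)&=\int_{0<Y<t_1}\xi\,\phi(X,\rho+t_1-Y)+\int_0^{t_1}R\,dt,\label{Duhamel}\\
R&=\int\phi_x(X,\tau)\,\mathbf F\cdot\nabla X-\int m(\chi-\one_{Y<t})\,\phi_s(X,\tau)
-\int\big(k[u,\Phi]-k[u_0,\Phi_0]\big).\nonumber
\end{align}

Let $\phi^*$ be the harmonic conjugate of $\phi$, with $\phi^*_s=\phi_x$ and $\phi^*_x=-\phi_s$. It is a sine series, and vanishes at $x=0$, $x=L$ and $s=\infty$. Put $\Phi^*=\phi^*(X,\tau+u)$. With the derivatives of $\phi$ evaluated at $(X,\tau+u)$, the chain rule gives
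\begin{align*}
k[u,\Phi]&=\phi_xk[u,X]+\phi_s\big(k[\psi]-2k[u,Y]-k[Y]\big),\\
\phi_xk[u,X]&=k[\Phi^*,X]+\phi_sk[X],\\
\phi_sk[u,Y]&=k[\Phi,Y]-\phi_xk[X,Y].
\end{align*}
Together these give the pointwise identity
\begin{equation}\label{identity}
k[u,\Phi]=k[\Phi^*,X]-2k[\Phi,Y]+\phi_sk[\psi]+\phi_s\big(k[X]-k[Y]\big)+2\phi_xk[X,Y].
\end{equation}

We subtract from (\ref{identity}) the same identity for $u_0$, and integrate over the strip. The first two terms on the right drop out. They are divergences, the differences vanish far ahead and far behind, $\Phi^*$ vanishes on the walls, and $Y$ has no flux through them. In the third term, $k[\psi]=k[Y]$ wherever $u=0$, and the counterpart of $k[\psi]$ for $u_0$ is $k[Y]\one_{Y>t}$. Writing $\delta g=g(X,\tau+u)-g(X,\tau+u_0)$, we arrive at
\begin{align}
R={}&-\int_{u>0}\phi_s(X,\tau+u)\,k[\psi]+\int\phi_x(X,\tau)\,\mathbf F\cdot\nabla X+\int\phi_s(X,\tau)\,\eta\nonumber\\
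&-\int\big(k[X]-k[Y]\big)\,\delta\phi_s-2\int k[X,Y]\,\delta\phi_x .\label{R}
\end{align}
Equations (\ref{Duhamel}) and (\ref{R}) are exact. In a uniform cell without capillarity only the first term of (\ref{R}) survives. The whole nonlinearity is then a weighted integral of the excess dissipation.

\subsection{Size of the remainder}

By (\ref{Poisson}) and (\ref{PiF}), the first two terms of (\ref{R}) are $\lesssim(D+K+A)/\tau$ in absolute value.

In the third term we use (\ref{eta}). Its last three pieces contribute $\lesssim(L+A)/\tau$. To the first piece we apply (\ref{M2}) at the scale $\min(r,\tau)$, with $g=\phi_s(X,\tau)(\Theta-\one_{y<t})$. Its contribution is
\[
\lesssim\frac{\sqrt r\,(\Pi+L)}\tau+(M+A)\Big(\frac1{\tau\sqrt r}+\frac1{\tau^{3/2}}\Big),
\]
and $\sqrt r\,\Pi\le C(L\sqrt r+A)$ by (\ref{PiF}).

For the last two terms, let $g$ be $\phi_s$ or $\phi_x$, and let $\epsilon=|(\tau+u)^{-1}-(\tau+u_0)^{-1}|$. We have $\nabla u=(\nabla\psi-\nabla Y)\one_{u>0}$ and $\nabla u_0=-\nabla Y\,\one_{Y<t}$. Hence (\ref{Poisson}) gives
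\[
|\delta g|\le C\epsilon,\qquad
|\nabla\delta g|\lesssim\frac\epsilon\tau+\frac{|\nabla\psi|\,\one_{u>0}}{(\tau+u)^2}+\frac{|\one_{u>0}-\one_{Y<t}|}{\tau^2}.
\]
By (\ref{compare}) and Cauchy--Schwarz, both $\int|\delta g|$ and $\tau\int|\nabla\delta g|$ are $\lesssim N/\tau+(LD/\tau)^{1/2}$. Then (\ref{M2}) at the scale $\tau$ bounds these two terms by $N\tau^{-3/2}+(LD)^{1/2}/\tau$, in the sense of $\lesssim$.

Collecting the contributions,
\begin{equation}\label{Rbound}
|R|\lesssim\frac{L\sqrt r+K+D+A+M/\sqrt r}{\tau}+\frac M{\tau^{3/2}}.
\end{equation}

\subsection{Closing the estimate}

We convert $I(t_1)$ into $\int(h-t_1)f\,dx$ in five steps, with all quantities taken at time $t_1$.
\begin{enumerate}
\item Replace $\chi-\one_{Y<t_1}$ by $\Theta-\one_{y<t_1}$. The error is $\lesssim L+A$.
\item Replace $\phi(X,\rho)$ by $\phi(x,\rho)$. The error is $\lesssim(M+A)/\rho$.
\item Replace $m$ by $1$. By (\ref{M2}) at the scale $\rho$, the error is $\lesssim\sqrt\rho\,(\Pi+L)+(M+A)/\sqrt\rho$.
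\item We are left with $\int fP_\rho\tilde h\,dx$, where $\tilde h=\int(\Theta-\one_{y<t_1})\,dy$ has total variation at most $\Pi$. A shift by $s$ changes $\tilde h$ by at most $C\Pi\min(|s|,L)$ in $L^1$. Removing $P_\rho$ therefore costs at most $C\rho\Pi\ln(2+L)$.
\item Replace $\tilde h$ by $h-t_1$. The error is at most $CA$.
\end{enumerate}
In addition $|I(0)|\lesssim L$. The source term of (\ref{Duhamel}) differs from $\int Uf\,dx$ by $\lesssim\rho L$, because $|\phi(x,\rho+s)-\phi(x,s)|\le C\min(1,\rho/s)$.

None of these bounds depends on $f$. We take the supremum over $|f|\le1$ and then average over $t_1$. In (\ref{Rbound}) we use $\int_t^\TT dt_1/\tau\le\ln(1+\TT)$ and $\int_t^\TT dt_1/\tau^{3/2}\le2/\sqrt\rho$. With (\ref{apriori}), the result is
\[
\overline{\langle|h-t-U|\rangle}\lesssim\rho+\sqrt r+W/\sqrt\rho .
\]
We choose $\rho=1+W^{2/3}$ and include the overhangs through (\ref{overhang}):
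\begin{equation}\label{almost}
\overline{\langle|h-t-U|\rangle}+\overline O/L\lesssim1+\ell+W^{2/3}.
\end{equation}
The last inequality of (\ref{overhang}) now gives $W-\overline{\langle|U|\rangle}\lesssim1+\ell+W^{2/3}$. Since $W$ is finite, Young's inequality yields $W\lesssim1+\ell+\overline{\langle|U|\rangle}$. Substituting this in (\ref{almost}) proves Theorem~\ref{Th1}.

\section{Results}\label{Sec:Results}

In the next two theorems the probability refers to the medium alone. On a typical medium the bounds hold for all velocities, capillary laws and times at once.

\subsection{Disorder SQ}

\begin{theorem}\label{Th2}
For disorder SQ, with probability tending to one as $L\to\infty$, every flow satisfies, for all $\TT\ge1$,
\begin{equation}\label{SQ}
\overline{\langle|h-t|\rangle}\le C(1+\ell)\ln^C(L+\TT).
\end{equation}
At bounded $\ell$, therefore, $\alpha=\beta=0$.
\end{theorem}

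{\it Proof.} We first show that the medium is regular, and then bound $U$.

(i) {\it The infinite plane.} We use Theorem~1 of Armstrong, Kuusi and Mourrat \cite{AKM}. It concerns a uniformly elliptic, lattice-stationary conductivity $k$ with finite range of dependence. The corrector in a direction $\mathbf e$ is the function $\varphi$, with stationary gradient of mean zero, such that $\nabla\cdot k(\mathbf e+\nabla\varphi)=0$. In two dimensions, its {\it rms} deviation from its mean on a disc of radius $\varrho\ge2$ exceeds $Cs(\ln\varrho)^{1/2}$ with probability at most $2e^{-s}$.

The effective conductivity is a scalar by symmetry, and we normalize it to one. We take $s=C\ln L$ and a union bound over lattice centres and dyadic radii up to $CL$. Comparing nested discs and using the local boundedness of solutions \cite{GT}, we obtain a solution $Y_0$ with $|Y_0-y|\le\lambda=\ln^3L$ on the plate. Its stream function $Z_0$ is defined by $\nabla Z_0=k(\partial_yY_0,-\partial_xY_0)$. It equals $x$ plus a corrector for the conductivity $1/k$, so also $|Z_0-x|\le\lambda$.

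(ii) {\it The plate.} Let $Y$ be the solution with $Y=y$ at the two ends of the plate and no flux through the sides. Let $Z$ be its stream function, equal to $0$ and $Q$ on the two sides. Put $Y_1=Y-Y_0$ and $Z_1=Z-Z_0$. At the ends, $Y_1$ lies in $J_1=[-\lambda,\lambda]$. On the sides, $Z_1$ lies in a union $J_2$ of two closed intervals of length $2\lambda$.

We claim that at every point of the plate either $Y_1\in J_1$ or $Z_1\in J_2$. Let $f_i$ have slope $0$ on $J_i$ and slope $1$ elsewhere, with $f_i(0)=0$. Then $\oint f_1(Y_1)\,df_2(Z_1)=0$ around the plate, and Stokes' theorem gives $\int f_1'(Y_1)f_2'(Z_1)\,k[Y_1]=0$ over the plate. So $Y_1$ and $Z_1$ are locally constant on the open set where the claim fails. By continuity that set is empty.

Let $\omega$ be a standard cutoff function on a disc inside the plate. We test the equations for $Y_1$ and $Z_1$ with $\omega^2[Y_1-f_1(Y_1)]$ and $\omega^2[Z_1-f_2(Z_1)]$. Both brackets are $O(\lambda)$. Adding the results and using the claim,
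\[
\int\omega^2|\nabla Y_1|^2\le C\lambda\int\omega|\nabla\omega||\nabla Y_1|,
\qquad\text{so}\qquad \int\omega^2|\nabla Y_1|^2\le C\lambda^2 .
\]
By Poincar\'e's inequality and local boundedness, $Y_1$ and $Z_1$ vary by $O(\lambda)$ on the concentric disc of one quarter the radius. On discs of bounded radius that meet the boundary, the same argument applies to $Y$ and $Z$ extended by reflection. They obey the claim there with a bounded number of intervals of length $O(\lambda)$.

Any two points are linked by $O(\ln L)$ discs of these two kinds. Hence $|Y-y|$, $|Z-x|$ and $|Q-L|$ are $O(\ln^4L)$, and so is $|\nabla Y|$ by the Schauder estimate \cite{GT}. Exchanging the axes gives the same bounds for $X$ and for its stream function $Z'$, which equals $0$ and $Q'$ at the two ends. Reflection extends all four functions to the strip and proves (\ref{M1}).

(iii) {\it Averaging.} Direct differentiation gives
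\begin{align*}
k[Y]-Q/L&=\nabla\cdot\big[(Y-y)k\nabla Y+(Z-Qx/L)\,\mathbf e_x\big],\\
k[X]-Q'/H&=\nabla\cdot\big[(X-x)k\nabla X+(Z'-Q'y/H)\,\mathbf e_y\big],\\
k[X,Y]&=\nabla\cdot\big[(X-x)k\nabla Y-(Z-x)\,\mathbf e_y\big].
\end{align*}
The three fields are tangent to the walls and bounded by a power of $\ln L$.

The deviation of $m$ from its mean over the plate has the same form. Averaging $m$ over lattice cells changes it by the divergence of a bounded field tangent to the cell edges. For the averaged function we solve Poisson's equation on the plate with Neumann conditions. The gradient of the Neumann function is $O(1/\text{distance})$. The gradient of the solution is therefore a centred sum of finitely dependent bounded variables, whose squared weights add up to $O(\ln L)$. Hoeffding's inequality \cite{Hoeffding}, with a union bound over a polynomially fine grid, bounds it by $C\ln L$.

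Rescaling $k$, $m$ and $x$ by factors $1+o(1)$ makes the means of $k[Y]$, $m$ and $k[X]$ equal to one. Integration by parts then gives $|\int\zeta g|\le\Lambda\int|\nabla g|$, with $\Lambda$ a power of $\ln L$. This implies (\ref{M2}).

(iv) {\it The profile.} In (\ref{U}) we replace the domain by $\{\Lambda<y<t-\Lambda-1\}$, with an error $\lesssim L$. The last inequality and (\ref{Poisson}) then give $|\int Uf\,dx|\lesssim L+L\int_1^{t+1}ds/s$. Thus $\langle|U|\rangle\lesssim1$, and Theorem~\ref{Th1} gives (\ref{SQ}). \hfill$\square$

\subsection{Disorder T}

For tracks we define
\begin{equation}\label{constants}
\xi^\circ=\frac{b^3}{\EE b^3}-\frac b{\EE b},\qquad
\gamma=\big(\EE b^3\,\EE b^{-3}\big)^{1/2},\qquad
\Sigma^2=\lim_{L\to\infty}\frac1L{\rm Var}\int_0^L\xi^\circ dx .
\end{equation}
For independent tracks of width $\Delta x$, $\Sigma^2=\Delta x\,{\rm Var}\,\xi^\circ$. We assume that $\Sigma>0$. Let $\xi_n=2\langle\xi^\circ\cos q_nx\rangle$ and
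\begin{equation}\label{Ucirc}
U^\circ(x,t)=\gamma\sum_{n\ge1}\xi_n\,\frac{1-e^{-q_nt/\gamma}}{q_n}\,\cos q_nx .
\end{equation}

\begin{theorem}\label{Th3}
For disorder T, with probability tending to one as $L\to\infty$, every flow satisfies, for all $\TT\ge1$,
\begin{equation}\label{T}
\overline{\langle|h-t-U^\circ|\rangle}\le C\big[\ell+\min(\TT,L)^{1/3}\big]\ln^C(L+\TT).
\end{equation}
\end{theorem}

{\it Proof.} Here $k=b^3/\langle b^3\rangle$ and $m=b/\langle b\rangle$. Let $\gamma_L^2=\langle1/k\rangle$, and use the lateral coordinate $x'=\int_0^xdx/(\gamma_Lk)$. Equations (\ref{HS}) keep their form in a strip of width $\gamma_LL$, with
\[
m'=\gamma_L^2km,\qquad k'={\rm diag}(1,\gamma_L^2k^2).
\]
The height and $\ell$ are unchanged, and lateral averages of nonnegative functions change by bounded factors. Now $X=x'$ and $Y=y$, so that $k'[X]=1$ and $k'[X,Y]=0$.

We apply Hoeffding's inequality and a union bound to $b$, $b^3$ and $b^{-3}$. With probability tending to one, the integral of each of them, minus its lateral mean, is at most $C\sqrt s\ln L$ in absolute value over every interval of length $s$. The primitives of $m'-1$ and $k'[Y]-1$ in $x'$ are linear combinations of these integrals, and they vanish at both walls.

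Let $B$ be either primitive, extended as an odd periodic function, and let $B_r$ be its centred moving average over a length $r$. Then $|B-B_r|\le C\sqrt r\ln L$ and $|B_r'|\le Cr^{-1/2}\ln L$, and $B-B_r$ vanishes at the walls. Writing $\zeta=(B-B_r)'+B_r'$ proves (\ref{M2}) with $\Lambda=C\ln L$.

Let $\Xi(x)=\int_0^x(k-m)\,dx$, extended in the same way. The mismatch satisfies $\xi\,dx'=\gamma_L\,d\Xi$. The time integral of the Poisson kernel is
\[
\mathcal K_t(s)=\frac1{2\pi}\ln\Big(1+\frac{t^2}{s^2}\Big).
\]
After an integration by parts, (\ref{U}) becomes
\[
U=-\gamma_L\int_{-\infty}^\infty\mathcal K_t'(s)\,\big[\Xi\big(x(x'+s)\big)-\Xi(x)\big]\,ds .
\]
Put $s_L=\min(|s|,L)$. The bracket is $\lesssim s_L^{1/2}$, and $|\mathcal K_t'|\le C\min(|s|^{-1},t^2|s|^{-3})$. Hence $|U|\lesssim\min(t,L)^{1/2}$.

Moreover $|x(x'+s)-x-s/\gamma_L|\lesssim s_L^{1/2}$. Replacing $x(x'+s)$ by $x+s/\gamma_L$ therefore changes the bracket by $\lesssim s_L^{1/4}$, and $U$ by $\lesssim\min(t,L)^{1/4}$. The resulting function is $\gamma_L\int_0^{t/\gamma_L}P_s(k-m)\,ds$. This is (\ref{Ucirc}) with lateral means in place of ensemble means. The two kinds of mean differ by $O(L^{-1/2}\ln L)$, which changes the function by $\lesssim1$. Theorem~\ref{Th1} now gives (\ref{T}). \hfill$\square$

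\medskip
The profile $U^\circ$ has size $\min(t,L)^{1/2}$. At bounded $\ell$, the error in (\ref{T}) is negligible once $\TT$ exceeds a sufficiently high power of $\ln L$. By Markov's inequality, the front then has the statistics of $U^\circ$ at all but a vanishing fraction of the times $t<\TT$. We work these statistics out in the two regimes.

\subsubsection{Growth}

For $1\ll t\ll L$ we have $U^\circ=\gamma\,\mathcal K_{t/\gamma}*\xi^\circ-t\langle\xi^\circ\rangle$, and the last term is negligible. Away from the walls this is a sum of finitely dependent bounded variables with weights $O(\ln t)$. Parseval's identity gives
\[
\int\mathcal K_t^2\,ds=\frac1\pi\int_0^\infty\frac{(1-e^{-qt})^2}{q^2}\,dq=\frac{2\ln2}\pi\,t .
\]
By the central limit theorem, $U^\circ$ is asymptotically Gaussian with variance $(2\ln2/\pi)\gamma\Sigma^2t$. Its values at separations much larger than $t$ are asymptotically independent, and the second moment of $U^\circ/\sqrt t$ is bounded. The lateral mean of $|U^\circ|/\sqrt t$ therefore converges in probability. In physical units,
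\begin{equation}\label{growth}
\langle|h-vt|\rangle=\big(1+o(1)\big)\,\frac2\pi\,\Sigma\,(\gamma\,vt\ln2)^{1/2},\qquad \beta=\tfrac12 .
\end{equation}

\subsubsection{Saturation}

Now let $\TT$ be any fixed multiple of $L$. The variables $\xi_n(L/2\Sigma^2)^{1/2}$ converge jointly to independent standard normal variables $g_n$. The bound $\EE\xi_n^2\le C/L$ controls the tail of (\ref{Ucirc}) in mean square. The rescaled front thus converges in law, in $L^1$ of the rescaled position and time:
\begin{equation}\label{limit}
\frac{h-vt}{\sqrt L}\ \longrightarrow\ \sqrt2\,\gamma\Sigma\sum_{n\ge1}g_n\,
\frac{1-e^{-n\pi vt/\gamma L}}{n\pi}\,\cos\frac{n\pi x}L .
\end{equation}
The limit has the power spectrum $S(q,t)\propto\gamma^2\Sigma^2q^{-2}(1-e^{-qvt/\gamma})^2$. Its mean square width is
\begin{equation}\label{FVfunction}
\EE w^2=\gamma^2\Sigma^2L\,\mathcal F\Big(\frac{vt}{\gamma L}\Big),\qquad
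\mathcal F(s)=\sum_{n\ge1}\frac{(1-e^{-n\pi s})^2}{n^2\pi^2}.
\end{equation}
We have $\mathcal F(s)\simeq(2\ln2/\pi)s$ for small $s$, and $\mathcal F(\infty)=1/6$. This is Family--Vicsek scaling with $\alpha=1/2$ and $z=1$.

Each cosine coefficient of $h-t-U^\circ$ is at most $2\langle|h-t-U^\circ|\rangle$. The {\it rms} width of the actual front, computed from its first $n_0$ modes with $1\ll n_0\le L^{1/4}$, therefore has the same limit law as $w$.

\section{Analysis and discussion}\label{Sec:Discussion}

Table~\ref{Tab} compares the asymptotic exponents with the measured ones.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
Disorder & Measured at long scales \cite{SOH} & Asymptotic exponents & Asymptotic width\\ \hline\hline
SQ, SQ-n & $\beta\simeq0.5$, $\alpha\simeq0$--$0.6$ & $\alpha=\beta=0$ & Eq.~(\ref{SQ})\\ \hline
T & $\beta\simeq0.5$, $\alpha\simeq0$--$0.5$ & $\alpha=\beta=1/2$, $z=1$ & Eqs.~(\ref{growth}) and (\ref{FVfunction})\\ \hline
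\end{tabular}
\caption{Measured exponents, and their limits as $L\to\infty$ at bounded $\ell$.}\label{Tab}
\end{table}

For squares, a power-law growth must stop by the time the width reaches the order of $1+\ell$, up to logarithms. Within the Hele--Shaw description, the measured $\beta\simeq0.5$ is therefore a transient. The trend $\alpha\to0$ seen at high velocity \cite{SOH} is the asymptotic behaviour at every velocity for which $\ell$ stays bounded. By (\ref{ellbound}) and (\ref{SQ}), the width also cannot diverge faster than $1/v$ as the driving is reduced. The measured saturation width, which varies as $v^{-1.1}$, is close to this limit.

For tracks, the asymptotic front depends on the advance $vt$ and on the statistics of the gap, but not on the surface tension or the viscosity. The factor $\gamma\ge1$ slows the relaxation, because oil flows less easily across the tracks than along them. At small contrast $\gamma\to1$ and $\xi^\circ\simeq2\delta b/b$, in agreement with the linear theory of Ref.~\cite{PC}. The corrections can be large. The narrowest cell of Ref.~\cite{SOH} has gaps of $0.16$ and $0.10$~mm, with a copper fraction $0.35$. There $\gamma=1.24$, and the linear theory overestimates $\Sigma^2$ by a factor $2.1$. Theorem~\ref{Th3} also shows that global exponents other than $\alpha=1/2$ and $z=1$, such as those of Refs.~\cite{Anom,Pradas}, cannot govern the mean absolute width as $L\to\infty$ at constant flow rate and bounded $\ell$.

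The experiments on tracks did not reach this regime. For $b=0.36$~mm, $\Delta x=1.5$~mm and $L=190$~mm, Eq.~(\ref{FVfunction}) gives a saturation width of $1.1$~mm, whereas $L/{\rm Ca}'$ was at least $11$~mm. The $\beta\simeq0.5$ measured there probably belongs to the capillary regime, where persistent noise gives the same value \cite{PC}. A test of (\ref{growth}) and (\ref{FVfunction}), which have no adjustable parameters, would need a product of viscosity and velocity more than ten times larger.

The results have definite limits. They are estimates on any flow that exists, and we have not proved existence or the curvature bound used in (\ref{ellbound}). The exponents require $\ell$ to stay bounded, which excludes air trapped far behind the front. The estimates control a first absolute moment, averaged over time. They do not exclude rare thin fingers that could dominate the unfiltered {\it rms} width. The logarithmic factors and the power $2/3$ have not been optimized. Finally, the short-scale exponent $\alpha_1$ and the crossover wavenumber $q_c$ of Ref.~\cite{SOH} concern deformations that lie within our error term.

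\section{Conclusions}\label{Sec:Conclusions}

We have shown that a front driven at constant flow rate through a disordered Hele--Shaw cell follows the explicit profile (\ref{U}), at any gap contrast and for any capillary law with bounded $\ell$. The persistence of the disorder along the flow then decides the scaling. Islands give a polylogarithmic width, with $\alpha=\beta=0$. Tracks give a Gaussian front with $\alpha=\beta=1/2$, $z=1$, and the scaling function (\ref{FVfunction}). A theory of comparable precision for the capillary regime remains an open problem.

\end{document}
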